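\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\one}{{\openone}}
\newcommand{\cP}{\ensuremath{\mathcal{P}}}
\newcommand{\cT}{\ensuremath{\mathcal{T}}}
\newcommand{\tP}{\ensuremath{\tilde{\mathcal{P}}}}
\newcommand{\bP}{\ensuremath{\bar{\mathcal{P}}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sPT}{\mathsf{PT}}
\newcommand{\sPH}{\mathsf{PH}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\rO}{{\rm O}}
\newcommand{\rGL}{{\rm GL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Exact Overlaps of \cP\cT-Symmetric, Pseudo-Hermitian, and Generalized \cP\cT-Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

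\begin{abstract}
Two relations among \cP\cT-symmetric, pseudo-Hermitian, and generalized \cP\cT-symmetric $N\times N$ matrices are determined in every dimension. The matrices with both a real parity of signature $(m,n)$ and an involutory metric of signature $(p,q)$ are shown to have exactly $\frac12N(N+1)+mn+pq+\min\{m,n,p,q\}$ real parameters. Nothing is assumed about the spectrum or the Jordan structure. All nonderogatory matrices of this kind are given by one explicit formula. A change of orthonormal basis is then allowed. Every generalized \cP\cT-symmetric matrix acquires a real parity of signature $(m,n)$ in some such basis if and only if $|m-n|\le2$. For each signature, the number of parameters that can be reached in this way is found. It equals that of the whole generalized class until $|m-n|$ grows to about $\sqrt{2N}$. Low-dimensional examples are given.
\end{abstract}

\maketitle

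\section{Introduction}

The discovery by Bender and Boettcher that a \cP\cT-symmetric Hamiltonian can have a real spectrum without being Hermitian \cite{BB} has led to a large body of work in quantum mechanics and optics \cite{BenderReview,AliReview}. Many of the models in use are finite matrices. For these, one would like to know how large the various symmetry classes are and how much they have in common.

We work with the three classes of Deng, G\"unther, and Wang \cite{DGW}. Time reversal \cT\ is complex conjugation, denoted by $*$. An $N\times N$ matrix $H$ is \cP\cT-symmetric if it has a {\it parity}\ \cP,
\begin{equation}\label{eq:PT}
\cP H=H^*\cP,\qquad \cP=\cP^*,\qquad \cP^2=\one.
\end{equation}
It is \tP-pseudo-Hermitian if it has an {\it involutory metric}\ \tP,
\begin{equation}\label{eq:PH}
\tP H=H^\dag\tP,\qquad \tP=\tP^\dag,\qquad \tP^2=\one.
\end{equation}
It has a generalized \cP\cT\ symmetry if there is a matrix \bP\ with
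\begin{equation}\label{eq:G}
\bP H^*=H\bP,\qquad \bP\bP^*=\one.
\end{equation}
An involution has signature $(m,n)$ if its eigenvalues $+1$ and $-1$ occur $m$ and $n$ times. We write $\sPT(m,n)$ for the set of all $H$ with some parity of signature $(m,n)$, and $\sPH(p,q)$ for the set of all $H$ with some involutory metric of signature $(p,q)$. The generalized class is denoted by $\sG$. Throughout, $m+n=p+q=N$.

Symmetric parities and Hamiltonians were treated by Bender, Meisinger, and Wang \cite{BMW}, and involutory metrics in two and three dimensions by Wang, Chia, and Zhang \cite{WCZ}. The main result of Ref.~\cite{DGW} is that $\sPT(m,n)$, $\sPH(p,q)$, and $\sG$ have $N^2+2mn$, $N^2+2pq$, and $2N^2-N$ real parameters. That paper also asked when a member of one of the first two classes belongs to the other, and gave explicit formulas only for $N=2$.

If the metric need not be an involution, a \cP\cT-symmetric matrix always has one \cite{Ali3,ZQX}. Montag and Kunst showed that for $N\ge3$ a pseudo-Hermitian matrix need have neither an involutory metric nor an antiunitary symmetry \cite{MK}. The most complete account is the recent volume by Wang \cite{Wang}. Working in a fixed basis, it determines all inclusions among 21 classes, including the three above, and the dimension of each class. It also gives criteria for intersections and lists the combinations of memberships that occur. We are not aware of an earlier determination of the size of the overlap of the first two classes, or of the parity signatures needed to reach the third. These are the two problems solved here.

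In Sec.~\ref{sec:PT}, we pass to a basis in which the Hamiltonian is real and fix the rules of counting.

In Sec.~\ref{sec:both}, we study the matrices that obey both (\ref{eq:PT}) and (\ref{eq:PH}). We construct all nonderogatory ones, that is, all those with a single Jordan block for each eigenvalue. We then show that, for every $N$ and all signatures,
\begin{equation}\label{eq:main1}
\dim\big[\sPT(m,n)\cap\sPH(p,q)\big]=\tfrac12N(N+1)+mn+pq+\min\{m,n,p,q\}.
\end{equation}
This count includes the derogatory matrices. They need not fit the construction, and most of the proof goes into bounding their number.

In Sec.~\ref{sec:gen}, we allow a change of orthonormal basis. Let $\sPT_u(m,n)$ be the set of matrices unitarily similar to a member of $\sPT(m,n)$. We show that
\begin{equation}\label{eq:main2}
\sPT_u(m,n)=\sG\quad\Leftrightarrow\quad |m-n|\le2,
\end{equation}
and that for every signature
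\begin{equation}\label{eq:main3}
\dim\sPT_u(m,n)=2N^2-\max\left\{N,\ 1+\binom{|m-n|}{2}\right\}.
\end{equation}
The cases $|m-n|\le1$ follow quickly from a known canonical form \cite{HS}. The case $m=N$ of (\ref{eq:main3}) concerns the matrices unitarily similar to real ones, a class counted in Ref.~\cite{Wang}. The new content is the sharp threshold in (\ref{eq:main2}) and the remaining signatures in (\ref{eq:main3}).

The counts are collected in Table~\ref{tab1} of Sec.~\ref{sec:concl}. Two longer proofs are placed in the appendices.

\section{\cP\cT\ Symmetry}
\label{sec:PT}

\subsection{Real frames}

Suppose that $\bP\bP^*=\one$. The vectors with $\bP\psi^*=\psi$ form a real space of dimension $N$ that spans $\CC^N$. We arrange a basis of this space as the columns of a matrix $R$ and call $R$ a {\it frame}. Thus
\begin{equation}
\bP R^*=R.
\end{equation}
Every invertible $R$ is a frame of exactly one \bP. Two frames of the same \bP\ differ by $R\to RY$ with $Y\in\rGL(N,\RR)$. Condition (\ref{eq:G}) says that
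\begin{equation}
h\equiv R^{-1}HR\quad\mbox{is real.}
\end{equation}
A parity is a special case of \bP. It has the distinguished frame
\begin{equation}\label{eq:RP}
R_\cP=\tfrac12(\one+\cP)+\tfrac{\ri}{2}(\one-\cP).
\end{equation}

Now take a parity \cP\ with a frame $R$, together with a Hermitian involution \tP. In this frame, \tP\ becomes
\begin{equation}\label{eq:M}
M\equiv R^\dag\tP R=s+\ri a,
\end{equation}
where $s$ is real symmetric and $a$ is real antisymmetric. The conditions (\ref{eq:PT}) and (\ref{eq:PH}) hold together precisely when $h$ is real and
\begin{equation}\label{eq:sa}
sh=h^Ts,\qquad ah=h^Ta.
\end{equation}
We call the pair $(\cP,\tP)$ {\it compatible}\ if $a=0$. Since $R^*=\cP R$, we have $M^*=R^\dag\cP^T\tP^*\cP R$. Compatibility therefore means
\begin{equation}\label{eq:comp}
\cP^T\tP^*\cP=\tP.
\end{equation}

For a nonderogatory $H$, compatibility is automatic. This is a form of a theorem of Taussky and Zassenhaus \cite{TZ}, and the argument is short. Such an $h$ has a real vector $v$ for which $v,hv,\dots,h^{N-1}v$ is a basis. By (\ref{eq:sa}), every $ah^l$ is antisymmetric. Hence $(h^jv)^Ta(h^lv)=v^Tah^{j+l}v=0$ for all $j$ and $l$, and so $a=0$.

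\subsection{Counting rules}

All our sets are semialgebraic: they are obtained from real polynomial equations and inequalities by finite unions and projections. The number of real parameters of such a set means its dimension. We use three standard facts \cite{BCR}. (i) The dimension of a finite union is the largest dimension of its members. (ii) If a semialgebraic map from $\mathcal X$ onto $\mathcal Y$ has all fibers of dimension at most $f$, then $\dim\mathcal X\le\dim\mathcal Y+f$. The reverse inequality holds if all fibers have dimension at least $f$. (iii) The image of a smooth semialgebraic map has dimension at least the rank of its differential at any point.

\section{\cP\cT\ Symmetry with Pseudo-Hermiticity}
\label{sec:both}

Real orthogonal transformations preserve both (\ref{eq:PT}) and (\ref{eq:PH}). We first use them to simplify a compatible pair, and then count the resulting Hamiltonians.

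\subsection{Orthogonal transformations}
\label{sec:normal}

Let $(\cP,\tP)$ be compatible. Write the polar decomposition as $\cP=\Pi\e^X$, with $\Pi$ real orthogonal and $X$ real symmetric. Because this decomposition is unique, $\cP=\cP^{-1}$ gives $\Pi=\Pi^T$ and $\Pi X=-X\Pi$. Equation~(\ref{eq:comp}) is equivalent to $\cP^T=\tP^*\cP\tP$, that is,
\begin{equation}
\Pi\,\e^{-X}=(\tP^*\Pi\tP)\,\e^{\tP X\tP}.
\end{equation}
Both sides are polar decompositions, so $\Pi\tP=\tP^*\Pi$ and $\tP X=-X\tP$. Put $\tP=S+\ri A$, with $S$ real symmetric and $A$ real antisymmetric, and use $\tP^2=\one$. We find that $\Pi$ commutes with $S$, that every other pair among $\Pi$, $X$, $S$, $A$ anticommutes, and that $S^2-A^2=\one$.

Each of the four matrices is symmetric or antisymmetric. Hence $\RR^N$ is an orthogonal sum of minimal subspaces invariant under all four. The matrices
\begin{equation}
\Pi S,\qquad X^2,\qquad A^2,\qquad \Pi XA
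\end{equation}
are symmetric and commute with all four, so they are scalars on each minimal subspace. In particular, $S$ is a multiple of $\Pi$ there.

If $X=A=0$, the subspace is a line, on which \cP\ and \tP\ are signs. If $X\neq0$, then $A$ is a multiple of $\Pi X$, and the subspace is spanned by an eigenvector $u$ of $\Pi$ and by $Xu$. If $X=0$ and $A\ne0$, it is spanned by $u$ and $Au$. In the last two cases the spanning vectors have opposite $\Pi$ eigenvalues. In terms of the Pauli matrices, we may then take $\Pi=\sigma_3$ and $X=\chi\sigma_1$, and we get
\begin{equation}\label{eq:block}
\cP=\sigma_3\e^{\chi\sigma_1},\qquad
\tP=\sigma_3\cos\theta+\sigma_2\sin\theta=\sigma_3\e^{-\ri\theta\sigma_1}
\end{equation}
with real $\chi$ and $\theta$.

Two lines that differ in both signs can be merged into a block (\ref{eq:block}) with $\chi=0$ and $\theta=0$ or $\pi$. When no further merging is possible, one of \cP\ and \tP\ has the same sign on all remaining lines. Each block has signature $(1,1)$ for both involutions. The number of blocks is therefore
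\begin{equation}
k=\min\{m,n,p,q\}.
\end{equation}
Let $D$ and $\tilde D$ be the diagonal sign matrices on the remaining lines. Their signatures are $(m-k,n-k)$ and $(p-k,q-k)$, and one of them is a scalar, so they are fixed up to a common permutation. With $z_j=\chi_j-\ri\theta_j$, define
\begin{equation}
\cP_0=\sigma_3^{\oplus k}\oplus D,\qquad
\tP_0=\sigma_3^{\oplus k}\oplus\tilde D,\qquad
\Lambda=\e^{-z_1\sigma_1/2}\oplus\cdots\oplus\e^{-z_k\sigma_1/2}\oplus\one.
\end{equation}
Since $\sigma_3$ anticommutes with $\sigma_1$, the blocks (\ref{eq:block}) assemble into
\begin{equation}\label{eq:pair}
\cP=O\Lambda\cP_0(\Lambda^*)^{-1}O^T,\qquad
\tP=O(\Lambda^\dag)^{-1}\tP_0\Lambda^{-1}O^T,\qquad O\in\rO(N).
\end{equation}
Conversely, (\ref{eq:pair}) is a compatible pair with the required signatures for any $O$ and any $z_j\in\CC$.

The Hamiltonians belonging to this pair are
\begin{equation}\label{eq:normal}
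H=O\Lambda H_0\Lambda^{-1}O^T,
\end{equation}
where $H_0$ obeys (\ref{eq:PT}) and (\ref{eq:PH}) with $\cP_0$ and $\tP_0$. Let $\epsilon_j$ and $\eta_j$ be the diagonal entries of $\cP_0$ and $\tP_0$. The conditions on $H_0$ read
\begin{equation}\label{eq:H0}
(H_0)_{jl}^*=\epsilon_j\epsilon_l\,(H_0)_{jl},\qquad
(H_0)_{lj}=\epsilon_j\epsilon_l\eta_j\eta_l\,(H_0)_{jl}.
\end{equation}
They leave one real parameter for each $j\le l$.

We have shown the following. {\it Every matrix of the form (\ref{eq:normal}) lies in $\sPT(m,n)\cap\sPH(p,q)$, and every nonderogatory member of this intersection has that form.} When $(m,n)=(p,q)$, the matrix $H_0$ is the complex symmetric Hamiltonian of Ref.~\cite{BMW}. The only additional freedom is then the $k$ complex numbers $z_j$.

\subsection{Parameter counting}

We now prove that (\ref{eq:normal}) supplies as many parameters as (\ref{eq:main1}) claims. Take $O\in{\rm SO}(N)$, and use $\e^{z_j/2}$ as coordinates so that all maps are algebraic. The parameter space is a connected analytic manifold of dimension
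\begin{equation}\label{eq:raw}
\binom N2+2k+\binom{N+1}2.
\end{equation}
There are two possible redundancies.

First, one Hamiltonian might have many parities. If $mn=0$, the parity is fixed by its signature. Otherwise, note that the product of two parities of $H$ commutes with $H$ and $H^*$. If $H$ and $H^*$ generate the full matrix algebra, the parity is thus unique up to sign. In the same way, \tP\ is fixed when $pq=0$, and it is unique up to sign when $H$ and $H^\dag$ generate the full algebra.

Each generation condition is the nonvanishing of at least one polynomial from a fixed list. It therefore holds on a dense open set of parameters once it holds at one point. Take $O=\Lambda=\one$, and let $E$ be $\cP_0$ or $\tP_0$, assumed not to be a scalar. Choose $H_0$ with distinct diagonal entries, and let its $jl$ entry for $j\ne l$ be nonzero exactly when $E_{jj}\neq E_{ll}$. Then $H_0+EH_0E$ is diagonal with distinct entries and generates all diagonal projectors. Multiplying $H_0$ by these on both sides gives the matrix units on the edges of a complete bipartite graph. These generate the full algebra. As $EH_0E$ is $H_0^*$ or $H_0^\dag$, both conditions hold generically whenever they are needed.

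Second, one pair $(\cP,\tP)$ comes from many $O$. Suppose that the $\chi_j^2$ are distinct and nonzero. The planes of the blocks are then eigenspaces of $X^2$, and $\Pi$ fixes the axes in each plane. The kernel of $X$ splits into two joint eigenspaces of $D$ and $\tilde D$, of dimensions $\mu_+$ and $\mu_-$, say. Up to finitely many choices, the only freedom left is $\rO(\mu_+)\times\rO(\mu_-)$.

On a dense open set, the map from the parameters to $H$ thus has fibers of dimension at most $\binom{\mu_+}2+\binom{\mu_-}2$. If $k=n$, then $\mu_+=p-k$ and $\mu_-=q-k$, and
\begin{equation}
\binom N2+2k-\binom{\mu_+}2-\binom{\mu_-}2=pq+k(N-k)+k=mn+pq+k.
\end{equation}
The other three values of $k$ give the same result by symmetry. Subtracting the fiber dimension from (\ref{eq:raw}), we obtain the lower bound in (\ref{eq:main1}).

The bound is already reached by Hamiltonians with real and simple spectrum. Indeed, the characteristic polynomial is always real, so the spectrum is real and simple for all $H_0$ near a diagonal matrix with distinct entries.

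The matching upper bound, valid for all matrices, is proved in Appendix~\ref{app:upper}. The right side of (\ref{eq:main1}) is largest for the most balanced signatures. Hence the \cP\cT-symmetric and the \tP-pseudo-Hermitian matrices of all signatures share exactly
\begin{equation}
N^2+2\lfloor N/2\rfloor
\end{equation}
real parameters, while each class alone has $N^2+2\lfloor N^2/4\rfloor$.

\subsection{Jordan blocks}

Formula (\ref{eq:normal}) does not require $H$ to be diagonalizable. In the frame $R=O\Lambda R_{\cP_0}$ we have $M=\tP_0$, so $h$ is any real matrix for which $\tP_0h$ is symmetric. The Jordan forms that occur in (\ref{eq:normal}) therefore depend only on $(p,q)$, and not on the signature of the parity.

For example, a real $N\times N$ Jordan block becomes symmetric when multiplied by the matrix with ones on the antidiagonal. That matrix is congruent to $\pm\tP_0$ when $|p-q|\le1$. For such metrics, a Jordan block of full size occurs with every $(m,n)$.

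If some eigenvalue has two or more Jordan blocks, the second equation in (\ref{eq:sa}) has solutions $a\ne0$, and the pair need not be compatible. The $3\times3$ case below shows that this possibility cannot be ignored in the count.

\subsection{$2\times2$ and $3\times3$}

For $N=2$ and both signatures equal to $(1,1)$, we have
\begin{equation}
H=O\,\e^{-z\sigma_1/2}\begin{pmatrix}\alpha_1&\ri\beta\\ \ri\beta&\alpha_2\end{pmatrix}\e^{z\sigma_1/2}\,O^T
\end{equation}
with real $\alpha_1,\alpha_2,\beta$. This gives $1+2+3=6$ parameters, as many as in either class. Still, the two classes are different sets, as recorded in Ref.~\cite{Wang} and contrary to a statement in Ref.~\cite{DGW}. For instance, $\ri\sigma_2+\ri\sigma_1$ is $\sigma_3$-pseudo-Hermitian. A parity would have to commute with its real part $\ri\sigma_2$, which forces $\cP=\pm\one$, and would also have to anticommute with $\sigma_1$.

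For $N=3$ and both signatures equal to $(2,1)$, we have
\begin{equation}
H_0=\begin{pmatrix}\alpha_1&\ri\beta_1&\gamma\\ \ri\beta_1&\alpha_2&\ri\beta_2\\ \gamma&\ri\beta_2&\alpha_3\end{pmatrix},\qquad
\Lambda=\e^{-z\sigma_1/2}\oplus1.
\end{equation}
This gives $3+2+6=11$ parameters, out of 13 in either class.

Here the pairs $(\cP,\tP)$ have eight parameters, and the compatible ones only five. For an incompatible pair, $a$ has a null vector $v$, and $sv\ne0$ because $M$ is invertible. Then $h=\lambda\one+\mu\,vv^Ts$ solves (\ref{eq:sa}) for all real $\lambda$ and $\mu$. Incompatible pairs thus carry a ten-parameter family of solutions $(H,\cP,\tP)$, only one short of the maximum.

\section{Generalized \cP\cT\ symmetry}
\label{sec:gen}

The class $\sG$ is invariant under unitary transformations, whereas the reality of a parity depends on the basis. We now remove this dependence. Since $-\cP$ is a parity whenever \cP\ is, we take $m\ge n$ and put $c=m-n$. Note that $N-c$ is even.

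\subsection{Unitary transformations}

The Gram matrix of a frame is unchanged by $R\to UR$ with $U$ unitary. We split it into real and imaginary parts,
\begin{equation}
R^\dag R=g+\ri\omega.
\end{equation}
Under $R\to RY$, the antisymmetric matrix $\omega$ goes to $Y^T\omega Y$, so its rank is unchanged. The basic criterion is
\begin{equation}\label{eq:crit}
H\in\sPT_u(m,n)\quad\Leftrightarrow\quad
R^{-1}HR\ \mbox{is real for some $R$ with}\ \dim\ker\omega\ge c.
\end{equation}

To see this, first let $H$ have a parity of signature $(m,n)$. Choose the frame $R=(R_+,\ri R_-)$, where the real columns of $R_\pm$ are bases of the two eigenspaces of \cP. Then
\begin{equation}\label{eq:omega}
\omega=\begin{pmatrix}0&B\\-B^T&0\end{pmatrix}
\end{equation}
with the $m\times n$ block $B=R_+^TR_-$. Its rank is at most $2n=N-c$.

Conversely, let $\rank\omega\le2n$. A real change of frame makes $g=\one$. A further orthogonal change brings $\omega$ to its canonical $2\times2$ blocks and, after reordering, to the form (\ref{eq:omega}). With $\Delta=\one_m\oplus\ri\one_n$, the matrix $\Delta R^\dag R\Delta^\dag$ is real and positive definite. It can be written as $Y^TY$ with $Y$ real, so that $R=UY\Delta$ with $U$ unitary. Now $Y\Delta$ is a frame of the parity $Y(\one_m\oplus-\one_n)Y^{-1}$. Hence $U^\dag HU\in\sPT(m,n)$.

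This reduction is essentially the canonical form of a matrix with $\bP\bP^*=\one$ under unitary congruence \cite{HS}. What remains is to use the freedom of choosing \bP\ for a given $H$.

\subsection{Universal signatures}

For $c=0$ the condition on $\omega$ is empty. For $c=1$ it is automatic, because $N$ is odd. For $c=2$, $N$ is even and we need the Pfaffian of $\omega$ to vanish.

Suppose that $H$ is diagonalizable with real spectrum, and take its eigenvectors as the columns of $R$. Multiplying the first column by $\e^{\ri\phi}$ keeps $R^{-1}HR$ real. As $\phi$ runs from $0$ to $\pi$, $\Pf\omega$ changes continuously into its negative, so it vanishes on the way. Appendix~\ref{app:pf} extends this argument to complex eigenvalues and arbitrary Jordan blocks. Thus $\sPT_u(m,n)=\sG$ for $c\le2$.

No larger $c$ has this property. Let $\Sigma_{jl}=\sgn(l-j)$ and $0<\varepsilon<1/N$, so that $\one+\ri\varepsilon\Sigma$ is positive definite. Consider
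\begin{equation}\label{eq:counter}
H=R\,{\rm Diag}\{1,2,\dots,N\}\,R^{-1},\qquad R=(\one+\ri\varepsilon\Sigma)^{1/2}.
\end{equation}
A real matrix with real simple spectrum has a real eigenbasis. Up to a real change of frame, every frame that makes $H$ real is therefore $R\,{\rm Diag}\{\e^{\ri\phi_1},\dots,\e^{\ri\phi_N}\}$. In such a frame,
\begin{equation}
\omega_{jl}=\varepsilon\sgn(l-j)\;u_j\cdot u_l,\qquad u_j=(\cos\phi_j,\sin\phi_j).
\end{equation}
Let $\omega x=0$ and put $y=\sum_lx_lu_l\in\RR^2$. The $j$th equation can be written as
\begin{equation}
x_j=u_j\cdot\Big(y-2\sum_{l<j}x_lu_l\Big).
\end{equation}
If $y=0$, this gives $x_1=x_2=\cdots=0$ in turn. Hence $x\mapsto y$ is injective on $\ker\omega$, and $\dim\ker\omega\le2$ for all phases. By (\ref{eq:crit}), $H$ lies in no $\sPT_u(m,n)$ with $c\ge3$. This completes the proof of (\ref{eq:main2}).

The example is stable. The phases range over a compact torus, and the eigenvectors vary continuously near a matrix with simple spectrum. The bound $\rank\omega\ge N-2$ therefore persists on a whole neighborhood of (\ref{eq:counter}) in $\sG$.

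\subsection{Parameter counting}

We first bound $\dim\sPT_u(m,n)$ from above. It is at most $\dim\sG=2N^2-N$ \cite{DGW,Wang}. For a second bound, recall that the antisymmetric matrices with kernel of dimension $c$ form a manifold of codimension $\binom c2$. Its tangent vectors are the variations whose restriction to the kernel, as a bilinear form, vanishes. Larger kernels have larger codimension. Since $R\mapsto\omega$ is a submersion, the pairs $(R,h)$ allowed by (\ref{eq:crit}) have $3N^2-\binom c2$ parameters. The $(N^2+1)$-parameter change $(R,h)\to(\e^{\ri\phi}RY,Y^{-1}hY)$ does not affect $H$. Hence the dimension is also at most $2N^2-1-\binom c2$.

For the lower bound, consider
\begin{equation}\label{eq:map}
(R,E_1,\dots,E_N)\mapsto R\,{\rm Diag}\{E_1,\dots,E_N\}\,R^{-1},
\end{equation}
with real $E_1<\cdots<E_N$ and $\dim\ker\omega=c$. The domain is a manifold of dimension $2N^2+N-\binom c2$. A variation leaves $H$ unchanged to first order exactly when $\delta E_j=0$ and $\delta R=R(\Xi+\ri\Phi)$, with $\Xi$ and $\Phi$ real diagonal. For such a variation,
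\begin{equation}
\delta\omega=\Xi\omega+\omega\Xi+g\Phi-\Phi g.
\end{equation}
Let the columns of an $N\times c$ matrix $V$ be a basis of $\ker\omega$. Denote the rows of $V$ and $gV$ by $x_j^T$ and $y_j^T$, and write $x\wedge y=xy^T-yx^T$. The variation is tangent to the domain when
\begin{equation}
V^T\delta\omega\,V=-\sum_j\Phi_{jj}\,x_j\wedge y_j=0.
\end{equation}
If the $x_j\wedge y_j$ span a space of dimension $\tau$, the differential of (\ref{eq:map}) has a kernel of dimension $2N-\tau$. Its rank is then $2N^2-N-\binom c2+\tau$. To prove (\ref{eq:main3}), it suffices to find one frame with
\begin{equation}\label{eq:tau}
\tau\ge\min\left\{N-1,\binom c2\right\}.
\end{equation}

This is trivial for $c\le1$. For $c\ge2$, choose a real positive definite $c\times c$ matrix $g_0$ with no zero entries, and let $e_j$ be the unit vectors of $\RR^c$. Only scalar diagonal matrices commute with $g_0$, so the matrices $e_j\wedge g_0e_j$ with $j<c$ are independent. Choose $N-c$ further matrices $v_l\wedge w_l$, $l>c$, which enlarge their span to the dimension on the right of (\ref{eq:tau}). This is possible because such matrices span all antisymmetric ones. For small $t>0$, set
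\begin{equation}
x_j=e_j,\quad y_j=\Big(g_0-t\sum_{l>c}w_lv_l^T\Big)e_j\quad(j\le c),\qquad
x_l=v_l,\quad y_l=tw_l\quad(l>c).
\end{equation}
The first matrices $x_j\wedge y_j$ are only slightly perturbed and the others are only rescaled, so (\ref{eq:tau}) holds.

It remains to realize these vectors by a frame. Let $V$ and $V'$ have rows $x_j^T$ and $y_j^T$. By construction, $V^TV'=g_0$. Put $g=V'g_0^{-1}V'^T+\Pi_\perp$, where $\Pi_\perp$ is the orthogonal projector onto the complement of the range of $V$. Then $g$ is positive definite and $gV=V'$. Since $N-c$ is even, there is a small antisymmetric $\omega$ whose kernel is the range of $V$. The frame $R=(g+\ri\omega)^{1/2}$ has the required property, and (\ref{eq:main3}) follows.

\subsection{Low dimensions}

For $N=2$, (\ref{eq:main2}) says that every member of $\sG$ is unitarily similar to a real matrix, in agreement with Ref.~\cite{MK}. For $N=3$, a trivial parity reaches only 14 of the 15 parameters, and the signature $(2,1)$ reaches every matrix. For $N=4$, a parity with a single odd state, of signature $(3,1)$, still reaches every matrix.

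The two thresholds separate at $N=5$. The signature $(4,1)$ gives all 45 parameters, yet it misses the open set of matrices around (\ref{eq:counter}).

\section{Conclusions}
\label{sec:concl}

\begin{table}[htb]
\caption{Numbers of real parameters, maximized over the signatures unless stated otherwise. The second row is Eq.~(\ref{eq:main1}). The last two rows are the extreme cases of Eq.~(\ref{eq:main3}).}
\begin{center}
\begin{tabular}{lccccc}
Dimension & $2$ & $3$ & $4$ & $5$ & $N$\\
\hline\hline
Hermitian & $4$ & $9$ & $16$ & $25$ & $N^2$\\
\hline
\cP\cT-symmetric and \tP-pseudo-Hermitian & $6$ & $11$ & $20$ & $29$ & $N^2+2\lfloor N/2\rfloor$\\
\hline
\cP\cT-symmetric or \tP-pseudo-Hermitian & $6$ & $13$ & $24$ & $37$ & $N^2+2\lfloor N^2/4\rfloor$\\
\hline
$\sPT_u(N,0)$ & $6$ & $14$ & $25$ & $39$ & $\frac12N(3N+1)-1$\\
\hline
$\sPT_u(m,n)=\sG$, for $|m-n|\le2$ & $6$ & $15$ & $28$ & $45$ & $2N^2-N$\\
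\hline\hline
\end{tabular}
\end{center}
\label{tab1}
\end{table}

Table~\ref{tab1} places the new counts among the known ones. In a fixed basis, the \cP\cT-symmetric and \tP-pseudo-Hermitian classes each have about $\frac32N^2$ parameters, but they share only about $N^2$. For $N\ge3$ the overlap has lower dimension than either class. Its nonderogatory part is given by (\ref{eq:normal}). For the derogatory part we have proved the dimension bound needed for (\ref{eq:main1}), but we have not given a normal form.

Once the orthonormal basis is free, generalized \cP\cT\ symmetry adds nothing to ordinary \cP\cT\ symmetry with $|m-n|\le2$. A more unbalanced parity always misses an open set of Hamiltonians. It nevertheless retains the full number of parameters exactly as long as $\binom{|m-n|}2\le N-1$. All these counts are unchanged if only matrices with real simple spectrum are kept.

\appendix

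\section{Proof of the upper bound in Eq.~(\ref{eq:main1})}
\label{app:upper}

Put $c=m-n$ and $\tilde c=p-q$, now with either sign. The right side of (\ref{eq:main1}) equals
\begin{equation}\label{eq:target}
N^2+N-\tfrac14(c^2+\tilde c^2)-\tfrac12\max\{|c|,|\tilde c|\}.
\end{equation}
We show that even the set of all solutions $(H,\cP,\tP)$ of (\ref{eq:PT}) and (\ref{eq:PH}) has at most this dimension. We derive two estimates in which the dimension of a stabilizer enters with opposite signs, and then add them. Sorting by irreducible type and relating a corank to a stabilizer are familiar devices in the study of moment maps; see, for example, Ref.~\cite{CB}.

\subsection{Irreducible pairs}

Let $K$ be the group of real orthogonal matrices that commute with \cP\ and \tP. Its dimension $\kappa$ is that of the space of real antisymmetric matrices commuting with both.

Split $\RR^N$ into orthogonal minimal subspaces invariant under \cP, $\cP^T$, $\re\tP$, and $\im\tP$. This gives irreducible pairs $(\cP_i,\tP_i)$ of sizes $N_i$. Each has its own $c_i$, $\tilde c_i$, $\kappa_i$, and $s_i+\ri a_i$, for which we use the frame (\ref{eq:RP}). Write $\rank a_i=2r_i$.

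By Schur's lemma, the real matrices commuting with the four restricted matrices form a copy of the reals, the complex numbers, or the quaternions. The symmetric ones among them are scalars. Hence $\kappa_i=0$, $1$, or $3$. Define
\begin{equation}
d_i=\begin{cases}r_i,&\kappa_i\le1,\\ \lfloor r_i/2\rfloor,&\kappa_i=3,\end{cases}
\qquad\qquad \rho_i=2r_i-d_i.
\end{equation}
We need two facts about these numbers. The first is
\begin{equation}\label{eq:rho}
\rho_i\ge\kappa_i.
\end{equation}
If $r_i=0$, the pair is compatible. By Sec.~\ref{sec:normal}, it is then a pair of signs or a block (\ref{eq:block}). No nonzero real antisymmetric matrix commutes with such a parity, so $\kappa_i=0$. If $\kappa_i=1$, it follows that $\rho_i=r_i\ge1$. If $\kappa_i=3$, then $s_i$ and $a_i$ commute with the quaternions, so $\rank a_i$ is a positive multiple of four. Thus $r_i\ge2$ and $\rho_i\ge3$.

The second fact is that, up to a constant factor, $f_i(t)=\det(s_i+ta_i)$ lies in a family of polynomials of dimension at most $d_i$. Indeed, $f_i$ is nonzero because $f_i(\ri)\ne0$. It is even by transposition, and its degree is at most $2r_i$. This settles the case $\kappa_i\le1$. If $\kappa_i=3$, use one quaternion unit as a complex structure. For real $t$, $f_i(t)$ is the squared modulus of the complex determinant of $s_i+ta_i$. That determinant is real, because a second unit is an invertible antilinear map commuting with $s_i+ta_i$. Hence $f_i$ is the square of a real polynomial of degree at most $r_i$, which must be even or odd. This leaves at most $\lfloor r_i/2\rfloor$ parameters up to a factor.

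Now fix $\kappa$ and all the integers $N_i,c_i,\tilde c_i,\kappa_i,r_i$. Let $\cZ$ be the set of solutions $(H,\cP,\tP)$ whose pair has these data for some splitting. There are finitely many such sets, so it suffices to bound each one. Write $r$, $d$, and $\rho=2r-d$ for the sums of the $r_i$, $d_i$, and $\rho_i$. On $\cZ$, and in any frame,
\begin{equation}\label{eq:constraint}
\rank a=2r,\qquad f(t)\equiv\det(s+ta)\ \mbox{lies, up to a factor, in a fixed family of dimension}\le d.
\end{equation}

\subsection{Solutions in a frame}

We claim that the real solutions $(h,s,a)$ of (\ref{eq:sa}) with $f\neq0$ and with (\ref{eq:constraint}) have at most
\begin{equation}\label{eq:frame}
N^2+N-\rho
\end{equation}
parameters.

Fix the real Jordan type of $h$. Let $e$ be its number of distinct complex eigenvalues and $\zeta$ the dimension of its commutant. Each similarity class has dimension $N^2-\zeta$, so the matrices of this type have $N^2-\zeta+e$ parameters.

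For a fixed $h$, Eq.~(\ref{eq:sa}) is equivalent to $(s+a)h=h^T(s+a)$. Since $h^T$ is similar to $h$, the solutions form a linear space of dimension $\zeta$. Complexify this space. Different generalized eigenspaces of $h$ are orthogonal for the bilinear forms $s$ and $a$. The space is therefore a direct sum, over the eigenvalues $\lambda$, of spaces of pairs $(s_\lambda,a_\lambda)$.

Sort the solutions according to the set of $\lambda$ for which $a_\lambda$ is nondegenerate, and let this set have $u$ elements. Each of the other $e-u$ eigenvalues lowers the rank of $a$ by at least one. Hence
\begin{equation}\label{eq:u}
2r\le N-e+u.
\end{equation}
For each of the $u$ eigenvalues, the ratio $\varphi_\lambda=\det s_\lambda/\det a_\lambda$ is a product of some of the roots of $f$. Once $f$ is given up to a factor, these ratios take finitely many values.

Each equation $\det s_\lambda=\varphi_\lambda\det a_\lambda$ is a nontrivial condition on its own summand. It fails when $a_\lambda=0$ and $s_\lambda$ is a direct sum of antidiagonal unit matrices in a Jordan basis. The $u$ equations thus define a complex variety of dimension at most $\zeta-u$, whose real points have at most that real dimension. Letting $f$ vary adds at most $d$. By (\ref{eq:u}), the total is at most
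\begin{equation}
(N^2-\zeta+e)+(\zeta-u+d)\le N^2+N-2r+d,
\end{equation}
which is (\ref{eq:frame}).

\subsection{First estimate}

Consider all $(R,\tP)$ in which $R$ is a frame of a parity of signature $(m,n)$ and \tP\ has signature $(p,q)$. These $R$ form one orbit under left and right multiplication by $\rGL(N,\RR)$. The pairs $(R,\tP)$ thus form a manifold of dimension $N^2+2mn+2pq$. We compute the rank of the map $F(R,\tP)=R^\dag\tP R$ into the $N^2$-dimensional space of Hermitian matrices. With $\delta R=ZR$,
\begin{equation}
\delta F=R^\dag\big(Z^\dag\tP+\tP Z+\delta\tP\big)R.
\end{equation}
Here $\delta\tP$ is any Hermitian matrix anticommuting with \tP. Left multiplication allows any real $Z$. Right multiplication allows any $Z$ commuting with \cP\cT, in particular $Z=\ri(Y-\cP Y\cP)$ for any real $Y$.

Let a Hermitian matrix $C$ be trace-orthogonal to the bracket for all these variations. Varying \tP\ shows that $C$ commutes with \tP, so $C\tP$ is Hermitian. The remaining condition is $\re\Tr(C\tP Z)=0$. For real $Z$ it gives $C\tP=\ri L$, where $L$ is real, antisymmetric, and commutes with \tP. For $Z=\ri(Y-\cP Y\cP)$ it gives $L=\cP L\cP$. Such matrices $L$ form a space of dimension $\kappa$, so the differential of $F$ has rank at least $N^2-\kappa$.

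By the implicit function theorem, the points of a fiber of $F$ with this value of $\kappa$ form a set of dimension at most $2mn+2pq+\kappa$. Adjoining a frame to each element of $\cZ$ adds $N^2$ parameters. The resulting triples $(h,R,\tP)$ map to the set counted in (\ref{eq:frame}), with fibers of the size just found. Using $2mn+2pq=N^2-\frac12(c^2+\tilde c^2)$, we get
\begin{equation}\label{eq:est1}
\dim\cZ\le N^2+N-\tfrac12(c^2+\tilde c^2)-\rho+\kappa.
\end{equation}

\subsection{Second estimate}

Let $\cZ_i$ be the set of solutions of size $N_i$ whose pair is irreducible and has the $i$th data. Adjoin to each element of $\cZ$ a matrix $O\in\rO(N)$ that brings its pair to block diagonal form with the given data.

The diagonal blocks of $O^THO$, with their pairs, lie in the $\cZ_i$. For $i<j$, the block $H_{ij}$ obeys $\cP_iH_{ij}=H_{ij}^*\cP_j$ and so has at most $N_iN_j$ real parameters. It determines $H_{ji}$ through $\tP_jH_{ji}=H_{ij}^\dag\tP_i$. The enlarged set therefore has dimension at most
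\begin{equation}
\binom N2+\sum_i\dim\cZ_i+\sum_{i<j}N_iN_j.
\end{equation}

If $O$ is admissible for an element of $\cZ$, so is every member of the double coset $K\,O\prod_i\rO(N_i)$. The intersection of $O^TKO$ with $\prod_i\rO(N_i)$ is the product of the stabilizers of the blocks. The double coset thus has dimension $\kappa+\sum_i\binom{N_i}2-\sum_i\kappa_i$. Subtracting it gives
\begin{equation}
\dim\cZ\le N^2-\kappa+\sum_i\big(\dim\cZ_i-N_i^2+\kappa_i\big).
\end{equation}
We apply (\ref{eq:est1}) to each $\cZ_i$ and obtain
\begin{equation}\label{eq:est2}
\dim\cZ\le N^2+N-\tfrac12\sum_i(c_i^2+\tilde c_i^2)-\rho-\kappa+2\sum_i\kappa_i.
\end{equation}

In the sum of (\ref{eq:est1}) and (\ref{eq:est2}), $\kappa$ cancels:
\begin{equation}
2\dim\cZ\le2N^2+2N-\tfrac12(c^2+\tilde c^2)-\tfrac12\sum_i(c_i^2+\tilde c_i^2)-2\sum_i(\rho_i-\kappa_i).
\end{equation}
The last sum is nonnegative by (\ref{eq:rho}). The integers $c_i$ and $\tilde c_i$ are both congruent to $N_i$ modulo two, so $\frac12(c_i^2+\tilde c_i^2)\ge\max\{|c_i|,|\tilde c_i|\}$. Since $c=\sum_ic_i$ and $\tilde c=\sum_i\tilde c_i$, these terms add up to at least $\max\{|c|,|\tilde c|\}$. Hence $\dim\cZ$ is at most (\ref{eq:target}), as claimed.

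\section{Proof that the Pfaffian can be made to vanish}
\label{app:pf}

Let $N$ be even and $H\in\sG$. Choose a frame $R$ in which $h$ has real Jordan form. Then $\CC^N$ splits into summands, each carrying either one Jordan block with a real eigenvalue or a conjugate pair of Jordan blocks.

Let $C$ be an invertible matrix that acts on each complex Jordan block as a polynomial in $H$, with an independent polynomial for each block. Since $C$ commutes with $H$, the frame $CR$ also makes $H$ real. These matrices $C$ form the complement of a complex hypersurface in a complex vector space, which is connected. It therefore suffices to show that the continuous real function
\begin{equation}
\Psi(C)=\Pf\,\im\big(R^\dag C^\dag CR\big)
\end{equation}
cannot be everywhere positive or everywhere negative.

If some real eigenvalue has a block of odd size, take $C=-1$ on that block and $C=1$ elsewhere. An odd number of columns change sign, so $\Psi(C)=-\Psi(\one)$.

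Otherwise every summand has even dimension. Regard $\CC^N$ as a real space with the two-form $\Omega(x,y)=\im(x^\dag y)$. Up to a positive constant, $\Psi(C)$ is the value of $\Omega^{N/2}$ on the real exterior product of the columns of $CR$. By a {\it volume element}\ of a complex subspace we mean $v_1\wedge\ri v_1\wedge\cdots\wedge v_l\wedge\ri v_l$, where the $v_j$ are a complex basis. The form $\Omega^{N/2}$ is positive on the volume elements of every complex subspace of dimension $N/2$.

For each summand of dimension $2l$, we now give two families $C_t$. As $t\to\infty$, the exterior product of its columns, rescaled by a positive number, tends to a volume element of an $l$-dimensional complex subspace for one family, and to minus such an element for the other.

{\it A conjugate pair of blocks of size $l$.} Identify the summand with pairs of polynomials in $x$ modulo $x^l$. The columns are $(x^j,x^j)$ and $(\ri x^j,-\ri x^j)$ for $0\le j<l$. First let $C_t$ multiply the first component by $t$. After division by $t$, the columns tend to $(x^j,0)$ and $(\ri x^j,0)$, which give a volume element.

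Next let $C_t$ multiply the first component by $t^{-1}+tx$. For $j<l-1$, the columns divided by $t$ tend to $(x^{j+1},0)$ and $(\ri x^{j+1},0)$. The last two columns tend to $(0,x^{l-1})$ and $(0,-\ri x^{l-1})$. This gives minus a volume element.

{\it A real block of size $2l$.} Identify the summand with the polynomials modulo $x^{2l}$. The columns are $1,x,\dots,x^{2l-1}$. Let $C_t$ be multiplication by
\begin{equation}
1+\ri\psi(tx),\qquad \psi(x)=\sum_j\psi_jx^j=x^{l-1}\pm x^{2l-1}.
\end{equation}
If $\Delta_t$ is the scaling $x^j\mapsto t^jx^j$, then $C_t=\Delta_tC_1\Delta_t^{-1}$. The exterior product at $t$ is thus a positive multiple of $\Delta_t$ applied to the one at $t=1$.

Expand the latter in the real basis $x^j,\ri x^j$. The unique basis element with the highest power of $t$ is the volume element of the complex span of $x^l,\dots,x^{2l-1}$. Up to a sign independent of $\psi$, its coefficient is
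\begin{equation}
\det\big(\psi_{l+\alpha-\beta}\big)_{0\le\alpha,\beta<l}=\pm(-1)^{l-1},
\end{equation}
because this matrix is a signed cyclic permutation. The two choices of $\psi$ therefore give limits of opposite sign.

Finally, use one such family on every summand. The rescaled product of all columns tends to plus or minus a volume element of a complex subspace of dimension $N/2$, and this fixes the sign of $\Psi(C_t)$ for large $t$. Switching the family on a single summand reverses that sign. Hence $\Psi$ has a zero. A singular antisymmetric matrix of even size has a kernel of dimension at least two, so (\ref{eq:crit}) holds with $c=2$.

\end{document}
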